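\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}
\title{Stable homotopy classes of bilinear and quadratic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hopf construction assigns a stable homotopy class of spheres to every nonsingular bilinear map $\R^a\times\R^b\to\R^c$. We prove that the classes so obtained are exactly those which come from continuous biskew maps, and that they include twice every element of every positive stem. In particular every class of odd order is bilinearly representable, which settles Lam's representability problem at all odd primes. Moreover, we show that every element of a positive stem is represented by a system of real quadratic forms without a nontrivial common zero, and we give a homotopical criterion for the classes that occur in each sufficiently large number of variables. We also classify such systems up to rigid isotopy and stabilization in the stable range.
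\end{abstract}

\maketitle

\section{Introduction}

A bilinear map $B:\R^a\times\R^b\to\R^c$ is \emph{nonsingular} if $B(x,y)=0$ implies $x=0$ or $y=0$. Its Hopf construction
$$H_B(x,y)=\big(\|x\|^2-\|y\|^2,\,2B(x,y)\big)$$
vanishes only at the origin. Hence $H_B/\|H_B\|:S^{a+b-1}\to S^c$ defines an element of the stable stem $\pi_k^s$, where $k=a+b-c-1$. The complex, quaternionic and octonionic multiplications give the three Hopf classes.

\vspace{0.2cm}

Lam \cite{L2} called the elements obtained in this way \emph{bilinearly representable}, and began the study of which elements have this property. Families of such classes were constructed by Lam and by Smith \cite{Sm}, while Al-Sabti and Bier \cite{AB} found classes that are not bilinearly representable. To our knowledge it has remained open whether every class of odd order is bilinearly representable. See \cite{Sh} for background on nonsingular bilinear maps, and \cite{DL} for recent constructions.

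\vspace{0.2cm}

A parallel question concerns maps of degree two. Baum \cite{Ba} proved that every stable class is represented by a polynomial map of degree at most two which does not vanish on the unit sphere, and suggested that the stems might eventually be described by equivalence classes of quadratic forms; see the survey \cite[Section 2.3]{ABH}. His maps are not required to be homogeneous. Homogeneity is a real restriction: a system of quadratic forms is an even map, so it cannot represent a generator of $\pi_0^s$.

\vspace{0.2cm}

In this paper we prove that bilinear representability is a purely homotopical condition. A class is bilinearly representable if and only if it is the Hopf construction of a continuous map $S^{a-1}\times S^{b-1}\to S^{c-1}$ which is odd in each variable (Theorem \ref{t:bilinear}). We deduce that $2\alpha$ is bilinearly representable for every $\alpha\in\pi_k^s$ with $k\geq1$ (Theorem \ref{t:double}). By \cite{AB}, the factor $2$ cannot be removed.

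For quadratic forms no factor is needed. If $k\ge1$ and $n$ is large with respect to $k$, then the classes in $\pi_{n-1}(S^{n-k-1})$ given by quadratic forms are exactly those given by even maps. If in addition $n$ is divisible by an explicit power of two, then all classes occur (Theorem \ref{t:all}). Furthermore, in the stable range the homotopy class of the induced map on $\RP^{n-1}$ determines a system of quadratic forms up to rigid isotopy and stabilization (Theorem \ref{t:rigid}).

\vspace{0.2cm}

The method is to add equal numbers of variables and equations, in such a way that one fiber of $F/\|F\|$ is preserved together with its framing. Lowering the degree by adding variables is the idea behind Baum's theorem. The use of Hurwitz--Radon matrices to pass, after stabilization, from sections of multiples of the Hopf line bundle to bilinear maps goes back to Lam \cite{L1}, and Section \ref{s:linear} is close to that work in spirit. Classes represented by even maps have been studied under the name of projective classes, see \cite{FGL}. The one deep result that we use is the theorem of Kahn and Priddy \cite{KP}.

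\vspace{0.3cm}

Section \ref{s:links} fixes the notation and compares the framed fibers of two maps. In Section \ref{s:linear} we replace biskew maps by bilinear ones and even maps by quadratic ones. Section \ref{s:classes} contains the representation theorems. The last section treats rigid isotopy and gives examples.

\section{Framed fibers}\label{s:links}

\subsection{Classes of homogeneous maps}

Let $f:\R^n\to\R^p$ be continuous and positively homogeneous of degree two. We call $f$ \emph{anisotropic} if $f^{-1}(0)=\{0\}$. In this case $\{f\}\in\pi_{n-p}^s$ denotes the stable class of $f/\|f\|:S^{n-1}\to S^{p-1}$. A \emph{quadratic map} is a map whose components are quadratic forms. Composing with a reflection of the target changes $\{f\}$ into $-\{f\}$. So every set of representable classes considered below is closed under negation, and we may work up to sign.

\vspace{0.2cm}

Let $e$ be a regular value of $f/\|f\|$, and let $\pi:\R^p\to e^\perp$ be the orthogonal projection. Consider the cone
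$$C=f^{-1}(\R_{>0}\,e)=\{\pi\circ f=0,\ \langle f,e\rangle>0\}.$$
The derivative of $\pi\circ f$ trivializes the normal bundle of $C$ in $\R^n$. This gives a stable framing of $C$, and hence of the fiber $C\cap S^{n-1}$, because $C$ is the product of this fiber with a ray. By the Pontryagin--Thom theorem, the framed fiber represents $\pm\{f\}$.

\vspace{0.2cm}

Let $T$ be either $S^{n-1}$ or $S^{a-1}\times S^{b-1}\subset\R^{a+b}$. We give $T$ the stable framing defined by the normal field $z$ in the first case, and by the normal fields $(x,0)$ and $(0,y)$ in the second. For a continuous map $h:T\to S^q$, let $[h]\in\pi^s_{\dim T-q}$ be the framed bordism class of a regular fiber of a smooth approximation of $h$.

A continuous map $g:S^{a-1}\times S^{b-1}\to S^{c-1}$ is \emph{biskew} if
$$g(-x,y)=g(x,-y)=-g(x,y).$$
Extend $g$ so that it is positively homogeneous of degree one in each variable, and define $H_g$ by the formula in the introduction. The fiber of $H_g/\|H_g\|$ over $(0,e)$ is a rescaled copy of $g^{-1}(e)$, with the framing just described. Thus $\{H_g\}=\pm[g]$.

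\subsection{Adding variables}

Let $f:\R^n\to\R^p$ and $F=(F_0,\Phi):\R^n\times\R^D\to\R^p\times\R^D$ be anisotropic, with $F$ a quadratic map. Let $e$ and $C$ be as above. Suppose that $f$ is smooth on an open cone $U\supset C$, and that $\sigma:U\to\R^D$ is smooth and positively homogeneous of degree one. We write $(z,v)$ for the points of $\R^n\times\R^D$ and consider the following conditions:

\begin{itemize}
\item[(a)] $F(z,\sigma(z))=(f(z),0)$ for all $z\in U$;
\item[(b)] $F^{-1}(\R_{>0}(e,0))$ is the graph of $\sigma$ over $C$;
\item[(c)] $z\mapsto\partial_v\Phi(z,\sigma(z))$ is a map $C\to GL_D(\R)$ homotopic to a constant.
\end{itemize}

\begin{lemma}\label{l:compare}
Under Conditions (a), (b) and (c) we have $\{F\}=\pm\{f\}$.
\end{lemma}

\begin{proof}
The diffeomorphism $(z,v)\mapsto(z,v+\sigma(z))$ of $U\times\R^D$ commutes with positive dilations. By (b), it takes $C\times\{0\}$ onto the cone of $F$ over $(e,0)$. Its derivative is block triangular with identity diagonal blocks, so it is homotopic to the identity. We may therefore compute the stable framing in the new coordinates.

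By (a), the derivative of $(\pi\circ F_0,\Phi)$ along $C\times\{0\}$ in these coordinates is
$$\begin{pmatrix}d(\pi\circ f)&*\\0&\partial_v\Phi\end{pmatrix}.$$
It is surjective with kernel $TC$, so $(e,0)$ is a regular value. Deform the block $*$ to zero, and use (c) to deform $\partial_v\Phi$ to a constant matrix. Throughout the deformation the map stays surjective with kernel $TC$. At the end we have the framing given by $f$, stabilized by a constant matrix.
\end{proof}

\subsection{Hurwitz--Radon families}

A \emph{Hurwitz--Radon family} of size $N$ on $\R^m$ is a linear map $E$ from $\R^m$ to the space of $N\times N$ matrices such that
$$E(x)^tE(x)=\|x\|^2I.$$
By the Hurwitz--Radon theorem \cite{Sh}, such a family exists whenever $N$ is a multiple of
$$d(m)=2^{\#\{1\le i\le m-1\ :\ i\equiv0,1,2,4\ (\mathrm{mod}\ 8)\}}.$$
We call $E$ \emph{extendable} if it is the restriction of a Hurwitz--Radon family on $\R^{m+1}$. Extendable families exist whenever $d(m+1)$ divides $N$. For an extendable family, the map $E:\R^m\setminus\{0\}\to GL_N(\R)$ is homotopic to a constant, because $S^{m-1}$ contracts in $S^m$.

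\section{Linearization}\label{s:linear}

The next lemma produces monomials of high degree as solutions of bilinear equations.

\begin{lemma}\label{l:equations}
Let $m,l,s,A\ge1$. There are a positive multiple $D$ of $A$ and a bilinear map
$$\Phi:\R^m\times(\R^l\oplus\R^D)\to\R^D,\qquad(x;w,v)\mapsto\Phi(x;w,v),$$
with the following properties.
\begin{itemize}
\item[(i)] The matrix $\partial_v\Phi$ depends only on $x$ and defines a map $\R^m\setminus\{0\}\to GL_D(\R)$ homotopic to a constant.
\item[(ii)] For $x\ne0$, the unique solution $v=\sigma(x,w)$ of $\Phi=0$ is linear in $w$, is homogeneous of degree zero in $x$, and satisfies $\|\sigma(x,w)\|^2=s\|w\|^2$.
\item[(iii)] For every monomial $\mu$ of degree $2s$ and every index $j$, there is a linear form $\lambda$ on $\R^D$ such that
$$\lambda(\sigma(x,w))=\frac{\mu(x)\,w_j}{\|x\|^{2s}}.$$
\end{itemize}
\end{lemma}

\begin{proof}
Take an extendable family $E$ on $\R^m$ whose size $N$ is a multiple of $A$, and a unit vector $u\in\R^N$. Put $v^0=w$. We define groups of variables $v^1,\dots,v^s$ inductively. The group $v^r$ consists of one vector $v^r_{ij}\in\R^N$ for each $i\in\{1,\dots,m\}$ and each scalar coordinate $v_j^{r-1}$ of $v^{r-1}$. Let $v=(v^1,\dots,v^s)$, and let the components of $\Phi$ be
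\begin{equation}\label{eq:equations}
E(x)\,v^r_{ij}-x_i\,v_j^{r-1}\,u .
\end{equation}
The matrix $\partial_v\Phi$ is block triangular, and all its diagonal blocks equal $E(x)$. This proves (i).

For $x\neq0$ the equation $\Phi=0$ is equivalent to
$$v^r_{ij}=\frac{x_i\,v_j^{r-1}}{\|x\|^2}\,E(x)^tu\qquad\text{for all }r,i,j.$$
Since $\|E(x)^tu\|=\|x\|$, we obtain $\|v^r\|=\|v^{r-1}\|$, and (ii) follows.

Let $\varepsilon_1,\dots,\varepsilon_m$ be the standard basis of $\R^m$. The linear map $x\mapsto E(x)^tu$ is an isometry, so
$$\langle v^r_{ij},E(\varepsilon_h)^tu\rangle=\frac{x_ix_h}{\|x\|^2}\,v_j^{r-1}.$$
By induction on $r$, each function $\mu(x)w_j/\|x\|^{2r}$ with $\deg\mu=2r$ is a linear form in $v^r$. The case $r=s$ is (iii).
\end{proof}

\subsection{Bilinear case}

\begin{theorem}\label{t:bilinear}
Let $g:S^{a-1}\times S^{b-1}\to S^{c-1}$ be biskew. There are $D_1,D_2\geq1$ and a nonsingular bilinear map
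$$B:\R^{a+D_1}\times\R^{b+D_2}\to\R^{c+D_1+D_2}$$
such that $\{H_B\}=\pm\{H_g\}$. Consequently, a stable class is bilinearly representable if and only if it is the class of the Hopf construction of a biskew map.
\end{theorem}

\begin{proof}
Approximate $g$ uniformly by a polynomial map $P$. After averaging over the sign changes of $x$ and $y$, we may assume that $P$ is odd in $x$ and odd in $y$. Multiply its monomials by powers of $\|x\|^2$ and $\|y\|^2$, so that $P$ becomes bihomogeneous of bidegree $(2s+1,2s+1)$ for some $s\ge1$. Put
$$\widehat P(x,y)=\frac{P(x,y)}{\|x\|^{2s}\|y\|^{2s}},$$
extended by zero where $x=0$ or $y=0$. If the approximation is close enough, then $\widehat P$ does not vanish on $U=\{x\ne0,\ y\ne0\}$, and the anisotropic map
$$f(x,y)=\big((s+1)(\|x\|^2-\|y\|^2),\,2\widehat P(x,y)\big)$$
satisfies $\{f\}=\{H_g\}$.

Apply Lemma \ref{l:equations} with $(m,l)=(a,b)$. It gives a bilinear map $\Phi_2(x;Y)$, where $Y=(y,y')\in\R^{b+D_2}$, with solution $y'=\sigma_2(x,y)$. Apply it again with $(m,l)=(b+D_2,a)$. This gives a bilinear map $\Phi_1(Y;X)$, where $X=(x,x')\in\R^{a+D_1}$, with solution $x'=\sigma_1(Y,x)$. For $(x,y)\in U$ set
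$$Y(x,y)=(y,\sigma_2(x,y)),\qquad X(x,y)=\big(x,\sigma_1(Y(x,y),x)\big).$$
By (ii),
\begin{equation}\label{eq:norms}
\|X(x,y)\|^2=(s+1)\|x\|^2,\qquad\|Y(x,y)\|^2=(s+1)\|y\|^2.
\end{equation}

Let $\mu$ and $\nu$ be monomials of degree $2s$. By (iii), the function $y_j\mu(x)/\|x\|^{2s}$ is a linear form in $Y(x,y)$. Since $\nu(y)$ is also a monomial in $Y$, it follows from (iii) and \eqref{eq:norms} that $x_i\nu(y)/\|y\|^{2s}$ is a linear form in $X(x,y)$. Every monomial of $P$ is a product $(x_i\nu(y))(y_j\mu(x))$. Hence there is a bilinear map $B_0$ with
$$B_0(X(x,y),Y(x,y))=\widehat P(x,y)\qquad\text{on }U.$$
Define
$$B(X,Y)=\big(B_0(X,Y),\ \Phi_2(x;Y),\ \Phi_1(Y;X)\big).$$
This map is bilinear in $(X,Y)$.

Suppose that $X\ne0$, $Y\ne0$ and $\Phi_1=\Phi_2=0$. Since $Y\ne0$, we have $x'=\sigma_1(Y,x)$. This is linear in $x$, so $X\neq0$ forces $x\ne0$. Then $y'=\sigma_2(x,y)$, and in the same way $y\ne0$. Therefore
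\begin{equation}\label{eq:graph}
(x,y)\in U,\qquad(X,Y)=(X(x,y),Y(x,y)).
\end{equation}
In particular $B_0(X,Y)=\widehat P(x,y)\ne0$, so $B$ is nonsingular.

It remains to apply Lemma \ref{l:compare} to $f$ and $F=H_B$, with new variables $(y',x')$ and new equations $2(\Phi_2,\Phi_1)$. We use the direction $(0,e)$, where $e$ is a regular value of $P/\|P\|$ on $S^{a-1}\times S^{b-1}$. Condition (a) follows from \eqref{eq:norms} and the choice of $B_0$. On the cone of $F$ over this direction we have $B_0\ne0$, so $X$ and $Y$ are nonzero. Thus \eqref{eq:graph} holds there, which gives Condition (b). Finally, $\Phi_2$ does not involve $x'$. So the derivative of $(\Phi_2,\Phi_1)$ with respect to $(y',x')$ is block triangular, with diagonal blocks $\partial_{y'}\Phi_2$ and $\partial_{x'}\Phi_1$. Both are homotopic to constants by (i), which gives Condition (c).

For the last assertion, note that a nonsingular bilinear map $B$ restricts to a biskew map $B/\|B\|$ with the same class.
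\end{proof}

\subsection{Quadratic case}

\begin{theorem}\label{t:quadratic}
Let $h:S^{n-1}\to S^{p-1}$ be continuous and even, and let $A\ge1$. There are a multiple $D$ of $A$ and an anisotropic quadratic map $q:\R^{n+D}\to\R^{p+D}$ such that $\{q\}=\pm[h]$.
\end{theorem}

\begin{proof}
As in the previous proof, approximate $h$ on the sphere by a homogeneous polynomial map $P$ of degree $2s+2$, with $s\geq1$. Then $f=P/\|x\|^{2s}$ is anisotropic and $\{f\}=\pm[h]$. Let $e$ be a regular value of $f/\|f\|$.

Apply Lemma \ref{l:equations} with $m=l=n$, and put $w=x$. Each monomial of $P$ has the form $x_i\cdot x_j\mu(x)$ with $\deg\mu=2s$. By (iii), there is a bilinear map $Q:\R^n\times\R^D\to\R^p$ such that $Q(x,\sigma(x,x))=f(x)$ for $x\ne0$. Define the quadratic map
\begin{equation}\label{eq:q}
q(x,v)=\big(Q(x,v)-(\|v\|^2-s\|x\|^2)\,e,\ \ \Phi(x;x,v)\big).
\end{equation}
If $x=0$, then $q(x,v)=-\|v\|^2(e,0)$. If $x\ne0$ and $\Phi=0$, then $v=\sigma(x,x)$, and $q(x,v)=(f(x),0)$ by (ii). Hence $q$ is anisotropic and Conditions (a) and (b) hold with $U=\R^n\setminus\{0\}$. Condition (c) follows from (i), and we conclude by Lemma \ref{l:compare}.
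\end{proof}

The number $D$ above is large and depends on $h$. Once a quadratic representative is known, its number of variables can be increased in steps which depend only on the stem.

\begin{lemma}\label{l:step}
Let $q:\R^n\to\R^{n-k}$ be an anisotropic quadratic map, with $k\geq0$, and let $D$ be a positive multiple of $d(k+2)$. There is an anisotropic quadratic map $q':\R^{n+D}\to\R^{n+D-k}$ with $\{q'\}=\pm\{q\}$.
\end{lemma}

\begin{proof}
Choose $e$ so that both $e$ and $-e$ are regular values of $q/\|q\|$. Then
$$Z=\{x\in S^{n-1}:q(x)\in\R e\}$$
is a closed manifold of dimension $k$, possibly empty. By transversality, a generic linear map $\ell:\R^n\to\R^{k+1}$ has no zero on $Z$. Take an extendable family $E$ of size $D$ on $\R^{k+1}$ and put
$$q'(x,v)=\big(q(x)-\|v\|^2e,\ E(\ell(x))\,v\big).$$
Suppose that $q'(x,v)\in\R(e,0)$. Then $q(x)\in\R e$. If $x=0$, we have $q'(x,v)=-\|v\|^2(e,0)$. If $x\neq0$, then $\ell(x)\ne0$, so $v=0$ and $q'(x,v)=(q(x),0)$. Thus $q'$ is anisotropic, and Lemma \ref{l:compare} applies with $\sigma=0$.
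\end{proof}

\section{Representation of stable classes}\label{s:classes}

Throughout this section we fix $k\ge1$ and write $A=d(k+2)$. This number is even.

\begin{theorem}\label{t:double}
For every $\alpha\in\pi_k^s$, the class $2\alpha$ is bilinearly representable.
\end{theorem}

\begin{theorem}\label{t:all}
There is an integer $n_0=n_0(k)$ such that the following statements hold for all $n\ge n_0$.
\begin{itemize}
\item[(1)] An element of $\pi_k^s$ is the class of an anisotropic quadratic map $\R^n\to\R^{n-k}$ if and only if it is the class of an even map $S^{n-1}\to S^{n-k-1}$.
\item[(2)] If $A$ divides $n$, then every element of $\pi_k^s$ is the class of an anisotropic quadratic map $\R^n\to\R^{n-k}$.
\end{itemize}
\end{theorem}

Both proofs rely on a supply of even maps. The Kahn--Priddy theorem \cite{KP} states that, for $k\geq1$, the transfer $\pi_k^s(\RP^\infty)\to\pi_k^s$ is onto the $2$-primary component. In framed bordism, the transfer sends a stably framed manifold with a double covering to the total space of the covering, with the lifted framing. A class of odd order is twice another class, so it is the total space of a trivial double covering. Taking disjoint unions, we obtain the form of the theorem that we need:

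\vspace{0.2cm}

\noindent\emph{Every $\alpha\in\pi_k^s$ is represented by the total space $M$ of a double covering $M\to N$ of a closed stably framed $k$-manifold $N$, with the lifted framing.}

\vspace{0.2cm}

On $S^{a-1}\times S^{b-1}$ we denote by $\tau$ the involution $\tau(x,y)=(-x,y)$.

\begin{lemma}\label{l:even}
Let $T\subset\R^n$ be either $S^{n-1}$ or $S^{a-1}\times S^{b-1}$, with $n=a+b$ in the second case. Assume that $A$ divides $n$ and that each sphere factor has dimension at least $2k+2$. For every $\alpha\in\pi_k^s$ there is a map $h:T\to S^{\dim T-k}$ such that
$$h(-z)=h(z),\qquad[h]=\pm\alpha.$$
In the second case, $h$ can be chosen constant outside a closed tubular neighborhood $W=-W$ of a $k$-dimensional submanifold, with $W\cap\tau W=\emptyset$.
\end{lemma}

\begin{proof}
Take $M\to N$ as above, and put $\bar T=T/\{\pm1\}$. Since $T$ is $k$-connected, there is a map $M\to T$ which carries the covering involution to $-1$. By general position we may assume that the induced map $N\to\bar T$ is an embedding. In the second case we may also assume that its composition with the covering $\bar T\to\bar T/\tau$ is an embedding, so that $M\cap\tau M=\emptyset$.

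Let $L$ be the line bundle associated with $T\to\bar T$. The normal fields which frame $T$ are odd. They therefore give an isomorphism
$$T\bar T\oplus\R^r\cong L^{\oplus n},\qquad r\in\{1,2\},$$
whose lift to $T$ is the stable framing of $T$.

Since $\dim N=k$, there is a map $u:M\to S^k$ which is odd with respect to the covering involution. Let $E$ be an extendable family of size $n$ on $\R^{k+1}$. The matrix function $E\circ u$ is odd, so its columns descend to a trivialization of $L^{\oplus n}$ over $N$. The lift of this trivialization to $M$ differs from the standard one by $E\circ u$, which is homotopic to a constant. We have thus found a stable trivialization of $T\bar T|_N$ whose lift agrees with the stable framing of $T$ along $M$, up to homotopy and a constant matrix.

Together with the stable framing of $N$, this determines a stable framing of the normal bundle of $N$ in $\bar T$. That bundle has rank at least $k+2$, so the stable framing comes from a framing. Lift it to a normal framing of $M$ in $T$. By construction, the induced stable framing of $M$ is the lift of that of $N$, up to a constant matrix, and so it represents $\pm\alpha$. We take for $h$ the composition of $T\to\bar T$ with the Pontryagin--Thom collapse onto a small tubular neighborhood of $N$.
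\end{proof}

\begin{proof}[Proof of Theorem \ref{t:double}]
By Theorem \ref{t:bilinear}, it is enough to construct a biskew map $g$ with $[g]=\pm2\alpha$.

We first fix the dimensions. Choose $a\ge A+2k+3$ with $a\equiv k+1\pmod2$. Choose a multiple $b'$ of $d(a)$ with $b'\geq a+A$, and then an integer $b$ with $b'-A<b\le b'$ such that $A$ divides $a+b$. Put $c=a+b-k-1$. Then
\begin{equation}\label{eq:dims}
a\equiv b\equiv c\pmod 2,\qquad b'\le c-1,\qquad k<c-2.
\end{equation}
Let $T=S^{a-1}\times S^{b-1}$, so that $\dim T-k=c-1$. A Hurwitz--Radon family of size $b'$ on $\R^a$, applied to the vectors of $\R^b\subset\R^{b'}$, gives a biskew map
$$g_0:T\to S^{b'-1}\subset S^{c-2}.$$
We regard $S^{c-2}$ as the equator of $S^{c-1}$, and fix a point $e'$ on it.

Let $h:T\to S^{c-1}$ and $W$ be given by Lemma \ref{l:even}. After a rotation, $h=e'$ outside the interior of $W$. The map $g_0$ is invariant under $-1$, and $W/\{\pm1\}$ has the homotopy type of a complex of dimension $k<c-2$. Hence $g_0|_W$ is homotopic to the constant $e'$ through invariant maps into $S^{c-2}$. Extend this homotopy invariantly to a slightly larger neighborhood of $W$, keeping it stationary on the boundary. Then transport it to the image of that neighborhood under $\tau$ by the rule $g_0(\tau z)=-g_0(z)$. In this way we may assume that $g_0:T\to S^{c-2}$ is biskew, with $g_0=e'$ on $W$ and $g_0=-e'$ on $\tau W$.

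Now define
$$g=\begin{cases}h&\text{on }W,\\-h\circ\tau&\text{on }\tau W,\\g_0&\text{elsewhere.}\end{cases}$$
This map is continuous and satisfies $g(-z)=g(z)$ and $g(\tau z)=-g(z)$, so it is biskew. Over a regular value which is not on the equator, the fiber of $g$ is the disjoint union of the fibers of $h$ and of $-h\circ\tau$. Hence
$$[g]=[h]+[-h\circ\tau].$$
The antipodal map of $S^{c-1}$ is homotopic to the identity when $c$ is even, and to a reflection when $c$ is odd. So composing with it multiplies the class by $(-1)^c$. The involution $\tau$ is the restriction of a linear map of determinant $(-1)^a$ which preserves the two normal fields of $T$. So precomposing with it multiplies the class by $(-1)^a$. By \eqref{eq:dims},
$$[g]=\big(1+(-1)^{a+c}\big)[h]=2[h]=\pm2\alpha.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Quadratic maps are even, which gives one implication in (1). For the converse, consider the pairs $(\alpha,r)\in\pi_k^s\times\mathbb Z/A$ such that $\alpha$ is the class of an even map $S^{m-1}\to S^{m-k-1}$ for some $m\equiv r\pmod A$. There are finitely many such pairs, because $\pi_k^s$ is finite.

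For each pair, Theorem \ref{t:quadratic} gives a quadratic representative of $\alpha$ in some number $n(\alpha,r)\equiv r\pmod A$ of variables. Lemma \ref{l:step} then gives one in every larger number of variables congruent to $r$. Statement (1) follows if we take $n_0$ larger than $2k+3$ and than all the numbers $n(\alpha,r)$. Statement (2) follows from (1) and Lemma \ref{l:even} with $T=S^{n-1}$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{c:odd}
Every stable homotopy class of spheres of odd order is bilinearly representable. The bilinearly representable classes of $\pi_k^s$ are closed under multiplication by integers.
\end{corollary}

\begin{proof}
A class of odd order is twice one of its multiples, so the first statement follows from Theorem \ref{t:double}. The same theorem covers even multiples in the second statement.

Let $\alpha=\{H_g\}$ with $g$ biskew, and let $m$ be odd. By Theorem \ref{t:bilinear} we may assume $a\ge2$. An iterated suspension of the map $z\mapsto z^m$ of $S^1$ is an odd self-map $\varphi$ of $S^{a-1}$ of degree $m$. The map $g\circ(\varphi\times\mathrm{id})$ is biskew. Its Hopf construction is that of $g$ precomposed with the join $\varphi*\mathrm{id}$, which has degree $m$. Its class is therefore $m\alpha$, and we apply Theorem \ref{t:bilinear}.
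\end{proof}

\begin{corollary}
Every framed bordism class of positive dimension is represented by a union of connected components of a transverse intersection of homogeneous real quadrics in a unit sphere, framed by the gradients of the defining forms.
\end{corollary}

\begin{proof}
Take $q$ from Theorem \ref{t:all}(2), and choose $e$ so that $\pm e$ are regular values of $q/\|q\|$. The function $\langle q,e\rangle$ has no zero on the manifold $\{\pi\circ q=0\}\cap S^{n-1}$. The components on which it is positive form the framed fiber of $q$.
\end{proof}

\section{Rigid isotopy and examples}

Two anisotropic quadratic maps $\R^n\to\R^p$ are \emph{rigidly isotopic} if they are joined by a path of anisotropic quadratic maps. Assume $p\ge2$ and fix a unit vector $e\in\R^p$. For a Hurwitz--Radon family $E$ of size $D$ on $\R^n$, the \emph{stabilization} of $q$ is the anisotropic quadratic map
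$$S_Eq(x,v)=\big(q(x)-\|v\|^2e,\ E(x)v\big),\qquad(x,v)\in\R^n\times\R^D.$$
Up to rigid isotopy it does not depend on $e$.

\begin{theorem}\label{t:rigid}
Let $q_0,q_1:\R^n\to\R^p$ be anisotropic quadratic maps, and consider the following statements:
\begin{itemize}
\item[(i)] the maps $\RP^{n-1}\to S^{p-1}$ induced by $q_0$ and $q_1$ are homotopic;
\item[(ii)] $S_Eq_0$ and $S_Eq_1$ are rigidly isotopic for some $E$.
\end{itemize}
Then (i) implies (ii). If $n\le2p-3$, the two statements are equivalent.
\end{theorem}

\begin{proof}
Assume (i). Join the restrictions of $q_0$ and $q_1$ to the sphere by a homotopy of even maps into $\R^p\setminus\{0\}$. Approximate this homotopy by a polynomial in $(t,x)$ which is even in $x$, and correct its ends by a small term affine in $t$. After homogenizing, we get a path $P_t$ of homogeneous polynomial maps of degree $2s+2$, with $s\geq1$, which vanish only at the origin and satisfy $P_i=\|x\|^{2s}q_i$ for $i=0,1$.

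In the proof of Theorem \ref{t:quadratic}, the bilinear map $Q$ can be chosen to depend linearly on $P$, and the proof that \eqref{eq:q} is anisotropic works for any unit vector $e$. So \eqref{eq:q} gives a rigid isotopy, with bilinear terms $Q_t$. We now join its two ends to stabilizations of $q_0$ and $q_1$.

Let $i\in\{0,1\}$. First deform $Q_i(x,v)$ linearly into $q_i(x)$. These two maps vanish for $x=0$ and agree on $\{x\neq0,\ \Phi=0\}$, so no zero is created. Next multiply the second term of each equation \eqref{eq:equations} by a parameter $\lambda\in[0,1]$. For $x\ne0$, the solution of the new equations satisfies $\|v\|^2=s_\lambda\|x\|^2$, where
$$s_\lambda=\lambda^2+\lambda^4+\dots+\lambda^{2s}.$$
At the same time replace the coefficient $s$ in \eqref{eq:q} by $s_\lambda$. The resulting maps are anisotropic for all $\lambda$. At $\lambda=0$ we reach $S_Eq_i$, where $E$ is a direct sum of copies of the family used in Lemma \ref{l:equations}. This proves (ii).

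Now assume (ii) and $n\le2p-3$. We may take $e$ to be a regular value for both induced maps. Let $N_0,N_1\subset\RP^{n-1}$ be their framed fibers over $e$. These manifolds are also the fibers over $(e,0)$ of the maps induced by $S_Eq_0$ and $S_Eq_1$. So (ii) gives a framed cobordism between them in $\RP^{n+D-1}\times[0,1]$, of dimension $n-p+1$.

The subspace $\{x=0\}$ has codimension $n>n-p+1$, so we can move the cobordism off it, keeping the boundary fixed. The complement of this subspace is identified with $\RP^{n-1}\times\R^D$ by
$$[x:v]\longmapsto\big([x],\,E(x)v/\|x\|^2\big).$$
Under this identification, the framing of $N_i\times\{0\}$ is the product of the framing of $N_i$ with the standard frame of $\R^D$. By the Pontryagin--Thom theorem, the two maps $\RP^{n-1}_+\to S^{p-1}$ become homotopic after $D$ suspensions. Since $n-1\le2(p-1)-2$, Freudenthal's theorem gives (i).
\end{proof}

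\begin{example}
\emph{The groups $\pi_{10}^s\cong\mathbb Z/6$ and $\pi_{13}^s\cong\mathbb Z/3$ contain elements of order three, and by Corollary \ref{c:odd} these are Hopf constructions of nonsingular bilinear maps. The same corollary applies to every member of the odd-primary $\alpha$-, $\beta$- and $\gamma$-families. The classes found in \cite{AB} are not bilinearly representable, but by Theorem \ref{t:all} they are represented by quadratic forms.}
\end{example}

\begin{example}
\emph{Some condition on $n$ is necessary in Theorem \ref{t:all}(2). If $n$ is odd, then the antipodal map of $S^{n-1}$ has degree $-1$, so every even map satisfies $[h]=-[h]$. Hence no system of quadratic forms in an odd number of variables represents a nonzero class of odd order. The hypothesis $k\ge1$ is also necessary, because an even map $S^{n-1}\to S^{n-1}$ has even degree.}
\end{example}

\begin{remark}
\emph{Theorem \ref{t:bilinear} turns the whole of Lam's problem into a question of equivariant homotopy theory, and Theorem \ref{t:double} answers that question for the classes divisible by $2$. We do not list the bilinearly representable classes outside $2\pi_k^s$. Nor do we estimate $n_0(k)$ or the least dimensions of a bilinear representative. The bilinear maps constructed here need not satisfy $\|B(x,y)\|=\|x\|\,\|y\|$.}
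\end{remark}

\end{document}
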